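# Superstatistics Derived from the Rosenzweig–Porter Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract:** Superstatistics describes spectra between order and chaos as mixtures of random-matrix spectra with different local level densities. The mixing distribution has so far been postulated or fitted, with the inverse $\chi^2$ law preferred. We derive both the mixture and its distribution for the Rosenzweig–Porter ensemble, in all three symmetry classes. Let $t\gg1$ measure the number of levels mixed by the perturbation. For spacings between $t^\delta$ and $t^{1-\delta}$ mean spacings, we prove that superstatistics gives the tail of the spacing distribution exactly to leading exponential order. The parameter distribution has an explicit rate function in terms of Bessel functions. The tail departs from the Wigner–Dyson form at spacings of order $\sqrt t$ and passes, through a first-order transition, to a plateau $e^{-\pi t+o(t)}$. No $\chi^2$, inverse $\chi^2$ or log-normal superstatistics reproduces this behavior.

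## Introduction

The levels of a generic integrable system are expected to follow Poisson statistics [1], and those of a chaotic system to follow random matrix theory (RMT) [2]. The two cases differ sharply in the frequency of large spacings. In units of the mean spacing, the Poisson tail is exponential, while the RMT tail is $\exp[-(c_\beta+o(1))s^2]$ with

$$c_\beta=\beta\pi^2/16 .$$

Here $\beta=1,2,4$ labels the orthogonal, unitary and symplectic classes. This law was predicted by Dyson [3] and proved for all $\beta$ by Valkó and Virág [4].

For intermediate systems, Abul-Magd [5] reviewed an approach based on the superstatistics of Beck and Cohen [6]. The spectrum is divided into cells, each obeying RMT with its own level density. A time-series analysis of microwave billiards [5, 7] led to two conclusions: the spectra have two well-separated correlation scales, and the inverse $\chi^2$ law is the best of the three usual parameter distributions. Both conclusions are empirical. Related ensembles [8] also take the parameter distribution as an input.

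The standard microscopic model of the transition is that of Rosenzweig and Porter (RP) [9], in which a Gaussian matrix perturbs independent levels. Its two-level correlations have been computed [10], and small-matrix surmises for its spacings are available [11]. When the perturbation mixes many levels, the statistics at a fixed number of mean spacings become those of RMT [12]. Two lines of work come closest to ours. Altland, Janssen and Shapiro [13] found that the two-level function departs from RMT at the square root of the mixing scale, because of the smeared fluctuations of the unperturbed levels. Replica calculations [14] give the counting statistics, including large deviations, in windows as wide as the mixing scale. To our knowledge, the spacing tail between the mean spacing and the mixing scale has not been determined, and superstatistics has not been proved for this model.

We do both here. We establish the two scales, compute the parameter distribution, and prove that large spacings obey Dyson's law at the local density. Averaging then gives the spacing tail.

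## Superstatistics of level spacings

In the orthogonal class, the nearest-neighbor spacing distribution (NNSD) proposed in [5] is

$$p(s)=\int_0^\infty f(\eta)\,\eta s\,e^{-\eta s^2/2}\,d\eta ,$$

where $\eta$ is proportional to the square of the local density.

We work with the length $\mathcal S$ of the spacing that contains a fixed energy. For a stationary sequence with unit mean spacing, $P(\mathcal S>s)=\int_s^\infty up(u)\,du$. The superstatistical prediction therefore has the form

$$P(\mathcal S>s)=\int_0^\infty \tilde f(\eta)\,W(\sqrt\eta\,s)\,d\eta,\qquad \tilde f\propto\eta^{-1/2}f ,\tag{1}$$

where $W$ is positive and decreasing and $-\ln W(u)\sim bu^2$ for some $b>0$. Replacing the Wigner surmise by the exact RMT law preserves this form.

The three classes considered in [5, 6] are the $\chi^2$, inverse $\chi^2$ and log-normal laws. In each of them $\ln\eta$ has a log-concave density, under both $f$ and $\tilde f$.

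## The RP ensemble within superstatistics

Let

$$H=\mathrm{diag}(a_1,\dots,a_N)+\sqrt t\,G .$$

The $a_j$ are independent and uniform on $[-N/2,N/2]$, so their mean spacing is one. The independent Hermitian matrix $G$ has density proportional to $\exp(-\beta\,\mathrm{Tr}\,G^2/4)$, with real, complex or quaternion entries. Kramers pairs are counted once. We write $x_i$ for the levels of $H$, $\mathcal S$ for the spacing containing the origin, and $P_a$ for probability at fixed $a=(a_j)$.

All limits are taken as $t\to\infty$ and $N/t\to\infty$. This includes the whole fractal phase $t=N^{2-\gamma}$, $1<\gamma<2$. We fix $\delta\in(0,1/2)$. The constants $c,C>0$ may change from line to line and depend only on fixed parameters.

To define the local density, put

$$m_0(w)=\sum_j\frac1{a_j-w},\qquad \Theta(w)=w-tm_0(w),$$

$$v(u)=\inf\Big\{v>0:\ \sum_j\frac{t}{(a_j-u)^2+v^2}\le1\Big\}.$$

We use the following results of Biane [15]. The set of points $w$ in the upper half-plane $\mathbb C_+$ with $\operatorname{Im}\Theta(w)>0$ is $\{u+iv:v>v(u)\}$. The function $\Theta$ maps it conformally onto $\mathbb C_+$ and extends to a homeomorphism of the closures. The map $u\mapsto\Theta(u+iv(u))$ is an increasing bijection of $\mathbb R$. At the image point, the free convolution of $\sum_j\delta_{a_j}$ with the semicircle law of the perturbation has density $v(u)/\pi t$.

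Write $\omega=\Theta^{-1}$ and

$$\omega(0)=t(\alpha+i\pi\varrho).$$

Then $\varrho$ is the local level density at the origin. It is random through $a$, and $\eta\propto\varrho^2$ is the superstatistical parameter.

Define $J$ on $[0,1]$ by $J(0)=\pi$ and

$$\rho=e^{-q}I_0(q),\qquad J(\rho)=2\pi^2q\,e^{-2q}I_0(q)I_1(q),\qquad q\ge0,\tag{2}$$

where $I_0,I_1$ are modified Bessel functions. Since $dJ/dq=2\pi^2qe^{-2q}(I_0-I_1)^2$, the function $J$ decreases continuously from $J(0)=\pi$ to $J(1)=0$.

**Theorem 1.** *For $\beta=1,2,4$, uniformly in $t^\delta\le s\le t^{1-\delta}$,*

$$-\ln P(\mathcal S>s)\ \sim\ -\ln E\,e^{-c_\beta\varrho^2s^2}\ \sim\ \min_{0\le\rho\le1}\big[c_\beta\rho^2s^2+tJ(\rho)\big].\tag{3}$$

The first relation is the superstatistical hypothesis. The second evaluates the mixture and contains no adjustable parameter. The next two sections prove the theorem.

## Brownian-motion representation

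At fixed $a$, the levels are the positions at time $t$ of Dyson's Brownian motion [16],

$$dx_i=\sqrt{2/\beta}\,dB_i+\sum_{j\ne i}\frac{d\tau}{x_i-x_j},\qquad x_i(0)=a_i .$$

Let $m_\tau(z)=\sum_i(x_i(\tau)-z)^{-1}$ and $m=m_t$. Along a characteristic $\dot z=-m_\tau(z)$, the sums $S_k=\sum_i(x_i-z)^{-k}$ satisfy

$$dS_k=\Big[\frac k2\sum_{l=2}^kS_lS_{k+2-l}+k(k+1)\Big(\frac1\beta-\frac12\Big)S_{k+2}\Big]d\tau-k\sqrt{\frac2\beta}\sum_i\frac{dB_i}{(x_i-z)^{k+1}} .\tag{4}$$

This is Itô's formula after symmetrizing the interaction in $i,j$. The motion of $z$ cancels the terms $l=1$ and $l=k+1$.

**Two spectral scales**

For $M\ge1$, consider the counting bound

$$\#\{j:|a_j-u|\le y\}\le My\quad\text{for all }y\ge t.\tag{5}$$

Summation by parts shows that it implies

$$\sum_{|a_j-u|>y}(a_j-u)^{-2}\le 2M/y\quad(y\ge t),\qquad v(u)\le3Mt .\tag{6}$$

We call $a$ *$M$-regular* if (5) holds at $u=\operatorname{Re}\omega(0)$. In the next two lemmas $a$ is $M$-regular and $\varrho\ge\rho_0>0$, with $M$ and $\rho_0$ fixed. By (6), $\varrho\le M$.

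*The long scale.* The local density varies only on the scale $t$.

**Lemma 1.** *For $z\in\mathbb C_+$ with $|z|\le ct$, one has $|m_0(\omega(z))-\alpha-i\pi\varrho|\le C|z|/t$.*

*Proof.* Let $w_0=\omega(0)=u+iv$, so that $t\sum_j|a_j-w_0|^{-2}=1$. By (6), at least half of this sum comes from $|a_j-u|\le4Mt$. Hence

$$\operatorname{Re}\Theta'(w_0)=2tv^2\sum_j|a_j-w_0|^{-4}\ge c .$$

Also $|\Theta''|\le C/t$ on the disk $|w-w_0|\le v/2$. Thus $\Theta$ has a local inverse with bounded derivative on $|z|\le ct$, and this inverse equals $\omega$ in $\mathbb C_+$. The claim follows from $m_0(\omega(z))=(\omega(z)-z)/t$. ∎

*The short scale.* The actual levels follow this density down to a few mean spacings, up to logarithms. The proof adapts the characteristic method of von Soosten and Warzel and of Huang and Landon [17].

**Lemma 2.** *Let $\ln t\le K\le t^{1-\delta}\ln t$ and $h=K\ln^3t$. The event $\mathcal G_K$ that*

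$$|m(z)-\alpha-i\pi\varrho|\le C\Big(\frac{|z|}t+\frac{K\ln t}{\operatorname{Im}z}\Big)\quad\text{whenever }|z|\le ct,\ \operatorname{Im}z\ge h,\tag{7}$$

*has $P_a$-probability at least $1-e^{-cK^2}$.*

*Proof.* Fix $z$ and start a characteristic $z_\tau$ at $w=\omega(z)$. Put $y_\tau=\operatorname{Im}z_\tau$ and $\Delta_\tau=m_\tau(z_\tau)-m_0(w)$. We have

$$-\dot y=\operatorname{Im}m_\tau(z_\tau)=y\sum_i|x_i-z_\tau|^{-2}.$$

Use (4) with $k=1$. Until $y_\tau$ falls to a level $y$, the accumulated drift of $\Delta$ is at most $1/y$ in modulus. The real and imaginary parts of its martingale have quadratic variation at most $1/y^2$.

Apply the exponential martingale inequality at the $O(\ln t)$ dyadic levels between $\operatorname{Im}z/4$ and $Ct$. Outside an event of probability $e^{-cK^2}$, we get $|\Delta_\tau|\le CK/y_\tau$ as long as $y_\tau\ge\operatorname{Im}z/2$. By Lemma 1, $-\dot y\ge c$ during this time. Therefore

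$$|z_\tau-w+\tau m_0(w)|\le\int_0^\tau|\Delta|\le CK\ln t .$$

Since $\operatorname{Im}(w-\tau m_0(w))\ge\operatorname{Im}z$ for $\tau\le t$, the level $\operatorname{Im}z/2$ is not reached, and $|z_t-z|\le CK\ln t$.

The bound $|m'(z)|\le\operatorname{Im}m(z)/\operatorname{Im}z$ and Harnack's inequality transfer the estimate from $z_t$ to $z$. With Lemma 1 this gives (7) at $z$. The same bound extends (7) from a unit grid of $O(t^2)$ points to the whole region. ∎

Two consequences hold on $\mathcal G_K$. First,

$$\sum_i\frac1{x_i^2+y^2}\le\frac Cy,\qquad\#\{i:|x_i|\le y\}\le Cy\qquad(h\le y\le ct).\tag{8}$$

Second, let $h\ll R\ll t$ and $\mu_R=R^{-1}\sum_i\delta_{x_i/R}$. Then $\operatorname{Im}m(R\zeta)-\pi\varrho\to0$ for every $\zeta\in\mathbb C_+$. Uniqueness of the Herglotz representation gives, uniformly on $\mathcal G_K$,

$$\frac{\mu_R(dx)-\varrho\,dx}{1+x^2}\to0\quad\text{against bounded continuous functions.}\tag{9}$$

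Moving the origin by at most $2t^{1-\delta}$ adds only $O(t^{-\delta})$ to the right side of (7). This affects none of the arguments below.

**Derivation of the parameter distribution**

**Theorem 2.**

*(i) For every $C$ there is $M$ such that $a$ is $M$-regular with probability at least $1-e^{-Ct}$.*

*(ii) For $0\le\rho\le1$, $P(\varrho\le\rho)\le e^{-tJ(\rho)+o(t)}$.*

*(iii) For $0<\rho\le1$, $\theta>0$ and large fixed $M$,*
$$P(|\varrho-\rho|<\theta,\ a\text{ is }M\text{-regular})\ge e^{-tJ(\rho)-o(t)}.$$
*For $\rho=1$ this probability tends to one.*

*(iv) $P(\varrho=0,\ \mathcal S>t^{1-\delta})\ge e^{-\pi t-o(t)}$.*

*Proof of (i).* Apply the binomial Chernoff bound at integer $u$ and dyadic $y$. For large $M$, it shows that (5) holds for all $|u|\le t^2$ with probability at least $1-e^{-2Ct}$. It remains to show that $|\operatorname{Re}\omega(0)|\le t^2$.

Let $Y=\min(t,\sqrt{N/t})\to\infty$, $u=\pm tY$ and $w=u+iv(u)$. Since $t\sum_j|a_j-w|^{-2}\le1$, the Cauchy–Schwarz inequality bounds the terms of $m_0(w)$ with $|a_j-u|\le tY$ by $\sqrt{MY}$ in total.

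By (6), the remaining terms differ by $o(1)$ from $\sum_{|a_j-u|>tY}(a_j-u)^{-1}$. This sum has mean $o(1)$, terms bounded by $1/(tY)$, and variance at most $2/(tY)$. By Bernstein's inequality it exceeds $1$ in modulus with probability at most $2e^{-ctY}$.

Outside these events $|m_0(w)|<Y$, so $\Theta(w)$ has the sign of $u$. Monotonicity along the boundary gives $|\operatorname{Re}\omega(0)|<tY\le t^2$.

*Proof of (ii).* By continuity of $J$ we may assume $\rho>0$. Put

$$g(\xi)=\frac1{\xi^2+\pi^2\rho^2},\qquad\Lambda(\lambda)=\int_{\mathbb R}(1-e^{-\lambda g(\xi)})\,d\xi .$$

Substituting $\xi=\pi\rho\tan\vartheta$ and $\lambda=2\pi^2\rho^2q$ gives

$$\Lambda'(\lambda)=e^{-q}I_0(q)/\rho,\qquad\Lambda(\lambda)=\lambda e^{-q}\big(I_0(q)+I_1(q)\big)/\rho .$$

Choose $\lambda\ge0$ with $\Lambda'(\lambda)=1$. Then $\Lambda(\lambda)-\lambda=J(\rho)$ by (2).

If $\varrho\le\rho$, then $\sum_jg((a_j-u)/t)\le t$ at $u=\operatorname{Re}\omega(0)$. At the nearest integer $u$, the sum is at most $t+C$. For each integer $|u|\le tY+1$, independence gives

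$$P\Big(\sum_jg((a_j-u)/t)\le t+C\Big)\le e^{\lambda(t+C)}\,Ee^{-\lambda\sum_j g((a_j-u)/t)}\le e^{-tJ(\rho)+o(t)} .$$

A union bound and the proof of (i) give (ii).

*Proof of (iii).* Under a new law $\tilde P$, let the $a_j$ be independent with density proportional to $e^{-\lambda g(a/t)}$ on $[-N/2,N/2]$. Then

$$\frac{dP}{d\tilde P}=\exp\Big[\lambda\sum_jg(a_j/t)-t\Lambda(\lambda)+o(t)\Big].$$

Under $\tilde P$, the sum $t^{-1}\sum_jg(a_j/t)$ has mean $\Lambda'(\lambda)+o(1)$ and variance $O(1/t)$. Hence

$$\tilde P(\mathcal E)\ge\tfrac12\quad\Longrightarrow\quad P(\mathcal E)\ge\exp\big[-t(\Lambda-\lambda\Lambda')-o(t)\big].\tag{10}$$

Keep $\Lambda'=1$. The variance of $m_0(t\zeta)$ is $O(1/t)$, locally uniformly in $\zeta\in\mathbb C_+$. By Cauchy's formula,

$$\frac{\Theta(t\zeta)}t\to\zeta-\lim_{R\to\infty}\int_{-R}^R\frac{e^{-\lambda g(\xi)}}{\xi-\zeta}\,d\xi$$

locally uniformly in $\tilde P$-probability. The limit is nonconstant. It vanishes at $\zeta=i\pi\rho$, by symmetry and because $\Lambda'=1$.

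By Hurwitz's theorem, $\Theta$ has a zero at $t(i\pi\rho+o(1))$. A zero in $\mathbb C_+$ satisfies $t\sum_j|a_j-w|^{-2}=1$, so it is $\omega(0)$. The Chernoff bound for (5) also holds under $\tilde P$. Now (10) proves (iii). For $\rho=1$ we have $\lambda=0$ and $\tilde P=P$.

*Proof of (iv).* Use the same change of measure with $\rho=0$, for which $\Lambda=2\sqrt{\pi\lambda}$. Take $\lambda>\pi$ and write $\Lambda'=\sqrt{\pi/\lambda}=1-2\theta$. The cost in (10) is $\sqrt{\pi\lambda}$, which tends to $\pi$ as $\lambda\downarrow\pi$.

Fix an even $k\ge4$ with $k>1/\delta$, and consider the real characteristic starting at $z_0=0$. First and second moments show that, with $\tilde P$-probability at least $1/2$,

$$S_2(0)\le(1-\theta)/t,\qquad S_k(0)\le Ct^{1-k},\qquad|S_1(0)|\le Ct^{-1/2}.\tag{11}$$

On this event all $|a_j|\ge ct^{3/4}$. Hence $v(u)=0$ and $\Theta'(u)\ge\theta/2$ for $|u|\le t^{2/3}$. Since $|\Theta(0)|\le C\sqrt t$, the function $\Theta$ vanishes in this interval, and $\varrho=0$.

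We now show that the gap survives the noise. (For related confinement results see [18].) Stop the process at time $t$, or earlier if $S_2$ reaches $2/(\theta t)$ or $S_k$ reaches $t^{1-k}\ln t$. Before stopping,

$$\max_i|x_i-z_\tau|^{-1}\le U:=(t^{1-k}\ln t)^{1/k}\le t^{-2/3}.$$

We apply (4) three times.

- The drift of $S_2$ is $S_2^2+O(U^2S_2)$, and its total quadratic variation is $O(U^2/t)=o(t^{-2})$. With probability tending to one, $S_2(\tau)\le(1-\theta+o(1))/t+\int_0^\tau S_2^2$. Comparison with $\dot S=S^2$ keeps $S_2$ strictly below $2/(\theta t)$.
- Hölder's inequality gives $|S_lS_{k+2-l}|\le S_2S_k$ for $2\le l\le k$, so the drift of $S_k$ is at most $CS_k/t$. The stopped process $e^{-C\tau/t}S_k$ is a nonnegative supermartingale. Thus $S_k$ reaches its threshold with probability $O(1/\ln t)$.
- The accumulated drift of $S_1$ is $O(U)$ and its quadratic variation is $O(U^2)$. With probability tending to one, $|S_1|\le Ct^{-1/2}$ throughout, so $|z_\tau|\le C\sqrt t$.

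Consequently, with $P_a$-probability tending to one, no level at time $t$ lies within $U^{-1}-C\sqrt t>t^{1-\delta}$ of the origin. Combine this with (10) and let $\lambda\downarrow\pi$. ∎

Near $\rho=1$, (2) gives $J(\rho)\sim\pi^2(1-\rho)^2$. This curvature corresponds to a variance $1/(2\pi^2t)$, which agrees with the smeared Poisson correlation found in [13].

## Nearest-neighbor spacing distribution

The remaining ingredient is local equilibrium. Because large spacings are exponentially rare, it does not follow from ordinary bulk universality.

**Theorem 3.** *Fix $M$ and $\rho_0>0$. Uniformly over $M$-regular $a$ with $\varrho\ge\rho_0$, and over $t^\delta\le s\le t^{1-\delta}$,*

$$P_a(\mathcal S>s)=\exp\big[-(c_\beta\varrho^2+o(1))s^2\big].$$

Let $\mathcal H_r$ be the event that $(-r,r)$ contains no level. We shall prove

$$P_a(\mathcal H_r)=\exp\big[-(4c_\beta\varrho^2+o(1))r^2\big]\tag{12}$$

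for $t^\delta/4\le r\le t^{1-\delta}$, with the origin moved by at most $t^{1-\delta}$.

This implies the theorem. The event $\mathcal H_{s/2+1}$ forces $\mathcal S>s$. Conversely, for fixed $n$, the event $\mathcal S>s$ forces an empty interval of length $(1-1/n)s$ centered at one of the points $ks/(2n)$, $|k|\le n$.

**Displacing the levels**

Changes of variables are a standard tool for invariant ensembles [19]. Convexity lets us use them here. At fixed $a$, the joint density of the levels is proportional to

$$\prod_{i<j}|x_i-x_j|^\beta\,e^{-\beta|x|^2/4t}\,\mathcal I(x),\qquad\mathcal I(x)=\int e^{(\beta/2t)\operatorname{Re}\operatorname{Tr}[\mathrm{diag}(a)\,V\,\mathrm{diag}(x)\,V^\dagger]}\,dV,$$

where $dV$ is the Haar measure of the symmetry group. The function $\ln\mathcal I$ is symmetric, and it is convex by Hölder's inequality. Put $b_i=(2t/\beta)\,\partial_i\ln\mathcal I$. Comparing the gradient at $x$ and at a transposition of $x$ gives

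$$(b_i-b_j)(x_i-x_j)\ge0 .\tag{13}$$

For a displacement $\psi$, let $d_{ij}=(\psi(x_i)-\psi(x_j))/(x_i-x_j)$ and $\ell(u)=u-\ln(1+u)$. Define

$$\mathcal A\psi=\sum_i\psi'(x_i)+\beta\sum_{i<j}d_{ij}+\frac\beta{2t}\sum_i(b_i-x_i)\psi(x_i),$$

$$\mathcal Q\psi=\sum_i\ell(\psi'(x_i))+\beta\sum_{i<j}\ell(d_{ij})+\frac\beta{4t}\sum_i\psi(x_i)^2 .$$

We use $\ell(u)\le u^2$ for $u\ge-1/2$, and $\ell(u)\ge u^2/(2+2|u|)$ for $u>-1$.

**Lemma 3.** *Let $T(x)=x+\psi(x)$ be smooth and increasing, with $T'>0$, on a union of intervals. If all levels lie in that set on an event $\mathcal E$, then*

$$1\ge P_a(T\mathcal E)\ge E_a\big[e^{\mathcal A\psi-\mathcal Q\psi};\mathcal E\big].$$

*Proof.* Change variables $x_i\mapsto T(x_i)$ and bound $\ln\mathcal I$ below by its tangent plane. ∎

The functional $\mathcal A$ is linear. Set $D_i=b_i/t-2\alpha$ and $n(z)=m(z)-\alpha$. For $\psi(x)=1/(x-z)$, direct substitution gives

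$$\frac2\beta\mathcal A\psi=\sum_i\frac{D_i-x_i/t}{x_i-z}-n(z)^2+\alpha^2+\Big(1-\frac2\beta\Big)m'(z).\tag{14}$$

By (13), $D_i$ is nondecreasing in $x_i$.

**Upper bound in (12)**

We show that shrinking an empty interval increases its probability at a definite rate. Take

$$K=r\ln t,\qquad h=r\ln^4t,\qquad L=\sqrt{rt},\qquad\varepsilon=t^{-\delta/3}.$$

On $\mathcal G_K$, for $z=iL$ and $z=2iL$, we have $n(z)=i\pi\varrho+O(\varepsilon)$ and $m'(z)=O(1/L)$. Also $L/t\le\varepsilon$.

*Step 1: concentration.* Define

$$\varphi_1(x)=\operatorname{Re}\Big[\frac1{x-iL}-\frac1{x-2iL}\Big]=\frac{3L^2x}{(x^2+L^2)(x^2+4L^2)},$$

$$\varphi_0(x)=\operatorname{Im}\Big[\frac1{x-iL}-\frac{1/2}{x-2iL}\Big]=\frac{3L^3}{(x^2+L^2)(x^2+4L^2)} .$$

For both functions, $|d_{ij}|\le2|x_i-iL|^{-1}|x_j-iL|^{-1}$. By (8), $\mathcal Q(\lambda\varphi_k)\le C\lambda^2/L^2$ on $\mathcal G_K$ whenever $|\lambda|\le L^2/4$. Lemma 3 with $\lambda=\pm c\varepsilon L^2$ yields

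$$P_a(\mathcal G_K,\ |\mathcal A\varphi_k|>\varepsilon)\le2e^{-c\varepsilon^2L^2}.$$

Let $\mathcal G$ be the part of $\mathcal G_K$ where $|\mathcal A\varphi_0|,|\mathcal A\varphi_1|\le\varepsilon$. Since $\varepsilon^2L^2\ge r^2t^{\delta/3}$,

$$P_a(\mathcal G^c)\le e^{-cr^2\ln^2t}.\tag{15}$$

*Step 2: the $D_i$ are small.* Work on $\mathcal G$. By (8), $\sum_i|x_i\varphi_k(x_i)|\le CL$ and $\sum_i|\varphi_k(x_i)|\le C$. Taking the two combinations of (14), in which $\alpha^2$ drops out, we obtain

$$\sum_iD_i\varphi_k(x_i)=O(\varepsilon)\qquad(k=0,1).$$

From the values of $n$ we also have

$$\sum_i\varphi_1(x_i)=O(\varepsilon),\qquad\sum_i\varphi_0(x_i)=\frac{\pi\varrho}2+O(\varepsilon).$$

Let $D_*$ be the value of $D_i$ at the first positive level. Since $\varphi_1$ has the sign of $x$, monotonicity gives

$$\Sigma:=\sum_i|D_i-D_*|\,|\varphi_1(x_i)|=\sum_i(D_i-D_*)\varphi_1(x_i)\le C\varepsilon(1+|D_*|).$$

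By (9), each of $[L,2L]$ and $[-2L,-L]$ contains at least $cL$ levels, and $|\varphi_1|\ge c/L$ there. Monotonicity then gives $|D_i-D_*|\le C\Sigma$ whenever $|x_i|\le L$.

For $|x|\ge L$ we have $\varphi_0\le|\varphi_1|$. Hence $\sum_i|D_i-D_*|\varphi_0(x_i)\le C\Sigma$, and the equation for $\varphi_0$ gives $|D_*|\le C\varepsilon(1+|D_*|)$. Therefore $D_*$ and $\Sigma$ are $O(\varepsilon)$, and

$$\max_{|x_i|\le L}|D_i|\le C\varepsilon,\qquad\sum_i|D_i\varphi_1(x_i)|\le C\varepsilon.\tag{16}$$

*Step 3: shrinking the interval.* Fix $\theta\in(0,1)$ and let $\theta r\le r'\le r$. Put

$$\varphi(x)=\frac1x-\operatorname{Re}\frac1{x-iL}=\frac{L^2}{x(x^2+L^2)} .$$

On $\mathcal G\cap\mathcal H_{r'}$, (8) gives

$$\sum_{|x_i|\le L}|x_i|^{-1}\le C\ln^4t,\qquad m'(0)=\sum_ix_i^{-2}\le Cr^{-1}\ln^4t .$$

We have $|\varphi|\le1/|x|$ everywhere and $|\varphi|\le\frac53|\varphi_1|$ for $|x|\ge L$. Thus (16) gives $\sum_iD_i\varphi(x_i)=o(1)$. Also $\sum_ix_i\varphi(x_i)/t=O(L/t)$.

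Subtract the real part of (14) at $z=iL$ from (14) at $z=0$. Because $n(0)$ is real,

$$\frac2\beta\mathcal A\varphi=-n(0)^2-\pi^2\varrho^2+o(1)\le-\pi^2\varrho^2+o(1).$$

For $\varphi$ we have $|d_{ij}|\le2/|x_ix_j|$, so $\mathcal Q(-\varphi)\le C[m'(0)^2+m'(0)/t]=o(1)$.

The map $T(x)=x-\varphi(x)$ is increasing on $|x|\ge r'$ and satisfies $T(x)^2\ge x^2-2$ there. Lemma 3 therefore gives

$$P_a(\mathcal H_{r'})\le e^{-8c_\beta\varrho^2+o(1)}\,P_a\big(\mathcal H_{\sqrt{r'^2-2}}\big)+P_a(\mathcal G^c),$$

uniformly in $r'$. Iterate $\lfloor(1-\theta^2)r^2/2\rfloor$ times from $r'=r$. By (15) the additive errors are negligible. Letting $\theta\to0$ proves the upper bound.

**Lower bound in (12)**

Now take $K=\ln t$ and $h=\ln^4t$. By (8), on $\mathcal G_K$ there are at most $Ch$ levels in $[-h,h]$. Divide this interval into pieces of a small fixed length $2c_0$. At least one piece is empty. Hence there is a deterministic piece such that the event $\mathcal E$, that $\mathcal G_K$ holds and this piece is empty, has probability at least $c/h$.

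Move the origin to the center of this piece. It suffices to prove the bound there, since replacing $r$ by $r+h$ does not change (12). On $|x|\ge c_0$ use

$$T(x)=\operatorname{sgn}(x)\sqrt{x^2+r^2},\qquad\psi(x)=T(x)-x .$$

This map sends a flat density to the density around an empty interval in Dyson's electrostatic argument [3]. It also sends $\mathcal E$ into $\mathcal H_r$.

*The quadratic term.* We have $\psi^2\le r^4/(x^2+r^2)$ and $\ell(\psi')\le Cr^2\ln r/(x^2+r^2)$. By (8), the two single sums in $\mathcal Q\psi$ are $O(r^3/t+r\ln r)=o(r^2)$.

For the double sum, measure positions in units of $r$ and set

$$\kappa(x,y)=\frac{\sqrt{1+x^2}+\sqrt{1+y^2}}{|x|+|y|}.$$

Then $1+d_{ij}$ equals $\kappa$ for levels of opposite signs and $1/\kappa$ for levels of equal signs. Moreover,

$$\ell(\kappa-1)+\ell(\kappa^{-1}-1)=\frac{(\kappa-1)^2}\kappa\le\frac{1+2/(|x|+|y|)}{(1+x^2)(1+y^2)} .$$

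By (8) and dyadic summation, pairs with $|x|+|y|<\theta$ contribute at most $C(\theta r^2+h^2r)$. To the other pairs we apply (9), noting that the discontinuities of the kernel have Lebesgue measure zero. Letting $\theta\to0$, we find on $\mathcal E$

$$\mathcal Q\psi\le\beta\varrho^2r^2\int_0^\infty\!\!\int_0^\infty(\kappa+\kappa^{-1}-2)\,dx\,dy+o(r^2).$$

With $x=\sinh u$, $y=\sinh v$ and $w=u+v$, we have $\kappa=\coth(w/2)$. The integral becomes

$$\int_0^\infty(1+w\coth w)e^{-w}\,dw=2\sum_{k\ge0}\frac1{(2k+1)^2}=\frac{\pi^2}4 .$$

Thus $\mathcal Q\psi\le(4c_\beta\varrho^2+o(1))r^2$ on $\mathcal E$.

*The linear term.* The divided differences and the derivative of $\psi$ on $|x|\ge c_0$ lie in $(-1,r/c_0]$. For $\lambda=r^{-3/2}$, the map $x-\lambda\psi(x)$ is therefore increasing there. The two bounds on $\ell$ give

$$\mathcal Q(-\lambda\psi)\le C\lambda^2r\,\mathcal Q\psi\le C\quad\text{on }\mathcal E .$$

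Lemma 3 yields $P_a(\mathcal E,\ \mathcal A\psi<-r^{7/4})\le Ce^{-r^{1/4}}=o(1/h)$. A final application of Lemma 3, with $\psi$ itself, gives

$$P_a(\mathcal H_r)\ge\frac ch\exp\big[-r^{7/4}-(4c_\beta\varrho^2+o(1))r^2\big].$$

This completes the proof of (12) and of Theorem 3. ∎

**Averaging over the local density**

Define

$$\Phi(\sigma)=\min_{0\le\rho\le1}\big[c_\beta\sigma^2\rho^2+J(\rho)\big],$$

so that the right side of (3) is $t\Phi(s/\sqrt t)$. From (2),

$$-\frac{dJ}{d(\rho^2)}=\pi^2\Gamma(q),\qquad\Gamma(q):=q\Big(1-\frac{I_1(q)}{I_0(q)}\Big)=\frac12+\frac1{8q}+O(q^{-2})\quad(q\to\infty).$$

The ratio $(\pi-J(\rho))/\rho^2$ is an average of $\pi^2\Gamma$, so it tends to $\pi^2/2$ from above as $\rho\to0$. Its maximum is therefore finite and is attained at some $\rho_c>0$. Write this maximum as $c_\beta\sigma_c^2$.

For $\sigma\ge\sigma_c$ we have $\Phi(\sigma)=\pi$. For $0<\sigma<\sigma_c$, every minimizer lies in $[\rho_c,1)$, and its parameter $q$ satisfies

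$$\beta\sigma^2=16\,\Gamma(q),\qquad\Phi(\sigma)=\pi^2q\,e^{-2q}I_0(q)\big[I_0(q)+I_1(q)\big].\tag{17}$$

At $\sigma_c$ the minimizer jumps to zero, so $\Phi$ has a corner. This is the first-order transition. Beyond it, the most likely way to produce a large spacing is to open a gap in the local density itself. For orientation only, tabulated Bessel values in (17) give $\sigma_c\approx3.0/\sqrt\beta$ and $\rho_c\approx0.43$.

*Proof of Theorem 1.* Passing to subsequences, we may assume $s/\sqrt t\to\sigma\in[0,\infty]$.

Suppose $0<\sigma<\infty$. By Theorem 2(i), we may discard irregular $a$ at an arbitrarily large exponential cost. Theorems 2(ii) and 3 then give, for every fixed $n$,

$$P(\mathcal S>s)\le\sum_{k=0}^{n}\exp\Big[-c_\beta\Big(\frac kn\Big)^2s^2-tJ\Big(\min\Big(\frac{k+1}n,1\Big)\Big)+o(t)\Big].$$

The $k$th term accounts for $k/n\le\varrho<(k+1)/n$, and the last term for $\varrho\ge1$. The term $k=0$ does not need Theorem 3. Letting $n\to\infty$ gives the upper bound $e^{-t\Phi(\sigma)+o(t)}$. Theorems 2(iii) and 3, at $\rho>0$ close to a minimizer, give the matching lower bound. The same estimates apply to $Ee^{-c_\beta\varrho^2s^2}$.

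Suppose $\sigma=0$. For fixed $\theta>0$, the event that $\varrho\le1-\theta$ or $a$ is irregular has probability at most $e^{-ct}$, which is negligible on the scale $s^2$. With probability tending to one, $a$ is regular and $|\varrho-1|<\theta$. Hence all three expressions in (3) are asymptotic to $c_\beta s^2$.

Suppose $\sigma=\infty$. Monotonicity in $s$ and the case $\sigma=\sigma_c$ give the upper bound $e^{-\pi t+o(t)}$, both for the probability and for the mixture. Theorem 2(iv) gives both lower bounds. ∎

**Comparison with the three classes**

**Corollary.** *In (1), let $\ln\eta$ have a log-concave density under $\tilde f$, depending on $t$ in any way. Then (1) cannot reproduce the exponent $t\Phi(\sigma)+o(t)$ at $s=\sigma\sqrt t$ for all $\sigma>0$. In particular, the $\chi^2$, inverse $\chi^2$ and log-normal classes fail for every choice of their parameters.*

*Proof.* For each $\theta\in(0,1)$,

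$$C^{-1}e^{-b(1+\theta)u^2}\le W(u)\le Ce^{-b(1-\theta)u^2}.$$

If (1) had the stated exponent, continuity of $\Phi$ would imply

$$-\frac1t\ln\int\tilde f(\eta)\,e^{-b\sigma^2t\eta}\,d\eta\to\Phi(\sigma).$$

Written in the variables $(\ln\sigma,\ln\eta)$, the integrand is jointly log-concave. By Prékopa's theorem that marginals of log-concave functions are log-concave [20], the left side is convex in $\ln\sigma$. Hence $x\mapsto\Phi(e^x)$ would be convex on $\mathbb R$. This is impossible, because it is bounded and tends to $0$ and $\pi$ at the two ends. ∎

## Summary

For the RP ensemble, the assumptions of superstatistical RMT can be proved. The local density varies on the scale $t$, and the levels follow it on much shorter scales. At a given positive local density, large spacings obey Dyson's law. The density falls to a value $\rho\le1$ with probability $e^{-tJ(\rho)+o(t)}$. Together these facts give the tail (3) in all three symmetry classes. It is Gaussian for $s\ll\sqrt t$, follows (17) for $s$ of order $\sqrt t$ below the threshold, and stays at $e^{-\pi t+o(t)}$ from $\sigma_c\sqrt t$ up to $t^{1-\delta}$.

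The results hold to leading exponential order. They do not give corrections at spacings of order one, and they do not cover spacings of order $t$. Particular physical systems can also differ quantitatively from the RP model [21], so the inverse $\chi^2$ law may remain a useful fit to the billiard data of [5, 7]. It is not a universal law of the transition, however. In the standard model of that transition, the parameter distribution has the rate function (2), and the resulting tail lies outside all three usual classes.
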